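\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\title{Unique factorization of Markov chains and identifiability of additive factorial hidden Markov models with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies observations given by the sum of an unknown number of independent Markov chains and of a noise with unknown law. The chains either have finitely many states and invertible transition matrices, or take values in compact subsets of $\R^d$ and have compact, injective and normal (for instance self-adjoint) transition operators. We prove that two such models give the same observations only if they are two groupings of the same independent Markov chains. Indecomposable chains therefore behave as prime numbers: their number, state spaces and kernels are identifiable up to permutation and translation, with no genericity or separation condition. The proof encodes the law of a chain as a highest weight of a Lie algebra. A consistent estimator of the number of chains and of their laws follows.
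\end{abstract}

\section{Introduction}

This paper studies additive factorial hidden Markov models, in which the observation at time $t$ is
\begin{equation}\label{model}
Y_t=X^1_t+\dots+X^k_t+\eps_t ,
\end{equation}
where $X^1,\dots,X^k$ are independent stationary Markov chains in $\R^d$ and $\eps$ is a noise independent of them. The number $k$, the state spaces, the kernels and the law of the noise are all unknown, and $d$ may equal $1$ however large $k$ is. Our aim is to determine exactly what the law of $Y$ says about the chains.

Model \eqref{model} goes back to \cite{GJ}. It is used to separate speakers recorded by one microphone \cite{Roweis}, to disaggregate electricity consumption \cite{KJ}, and to analyse the total current through several ion channels \cite{DM}. It also describes a single Markov signal under a perturbation with long-lasting memory, the persistent part of the perturbation being one of the chains.

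For $k=1$ and i.i.d.\ noise, identifiability was proved by Gassiat and Rousseau \cite{GR} for finite state spaces, and by Gassiat, Le Corff and Leh\'ericy \cite{GLL20} for general state spaces under a light tail condition and a dependency condition. Rates of convergence were then studied in \cite{GLL22}. These works separate a signal with memory from a noise without memory. They can be applied to the total signal in \eqref{model}, but they do not separate one chain from another.

For $k\geq2$, the results we know of require additional structure. The theorems for finite nonparametric hidden Markov models \cite{GCR,AHL} need distinct emission laws, which fails as soon as two configurations have the same sum, and they concern the joint chain only. The analysis of \cite{BM} assumes a known common alphabet and distinct sums, and that of \cite{STSS} assumes a shared component and an incoherence condition. The models of \cite{VND,RL} allow interactions, but between chains that play symmetric roles. Noisy nonlinear independent component analysis \cite{SNICA} needs an injective mixing map.

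There is a classical reason to doubt that a general theorem exists. Probability laws can be decomposed into indecomposable factors and an infinitely divisible one, but not uniquely \cite{LO}; see \cite{Heg} for such an existence theorem for random and quantum fields. For instance, the identity
\begin{equation}\label{dice}
\{0,1\}+\{0,2,4\}=\{0,1,2\}+\{0,3\}
\end{equation}
gives two unrelated factorizations of the uniform law on six points.

We show that Markov dependence restores uniqueness. Theorem~\ref{th1} describes all pairs of models \eqref{model} with the same law: their chains are obtained by grouping one family of independent Markov chains in two ways. Levels and eigenvalues may coincide, chains may be identically distributed, and no moment of an i.i.d.\ noise is required. Theorem~\ref{th2} gives the existence of a prime factorization and classifies the chains that are not prime. Corollary~\ref{cor} shows that regular chains on an interval are always prime.

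Section~\ref{sec:id} states these results and Section~\ref{sec:est} derives a consistent estimator. Open questions are listed in Section~\ref{sec:disc}, and the proofs are in the appendices.

\section{Identifiability Theorems}\label{sec:id}

Let $X=(X_t)_{t\in\Z}$ be a stationary Markov chain in $\R^d$ with marginal law $\mu$. Its transition operator $Kf(x)=\E[f(X_1)\mid X_0=x]$ acts on the complex space $L^2(\mu)$. Consider the following two assumptions.
\begin{itemize}
\item[\textbf{H1}] The support of $\mu$ is finite, and the transition matrix is irreducible, aperiodic and invertible.
\item[\textbf{H2}] The support of $\mu$ is compact. The operator $K$ is compact, injective and normal, and has norm less than $1$ on centred functions.
\end{itemize}
One of the two assumptions is fixed throughout, and a \emph{source} is a chain that satisfies it. Unless otherwise stated, the results hold for either choice. Constant processes are sources. The noise satisfies the following assumption.
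\begin{itemize}
\item[\textbf{H3}] The process $\eps$ is stationary, and for some $q\geq1$ either (a) $\eps_t$ is independent of $(\eps_s)_{s\leq t-q}$, or (b) $\eps_t$ is integrable and $\E[\eps_t\mid\eps_s,\,s\leq t-q]=\E\eps_t$.
\end{itemize}
Terms in a sum of processes are always independent. We write $X\simeq X'$ if $X$ and $X'+m$ have the same law for some $m\in\R^d$. A source $X$ is \emph{prime} if it is not constant and there are no nonconstant sources $A,B$ with $X\simeq A+B$.

\begin{theo}\label{th1}
Let $X^1,\dots,X^k$ and $\tilde X^1,\dots,\tilde X^\ell$ be sources, and let $\eps$ and $\tilde\eps$ satisfy H3. Then
\[
X^1+\dots+X^k+\eps\;\simeq\;\tilde X^1+\dots+\tilde X^\ell+\tilde\eps
\]
if and only if $\eps\simeq\tilde\eps$ and there are sources $Z^{ij}$ such that, for all $i\leq k$ and $j\leq\ell$,
\[
X^i\simeq Z^{i1}+\dots+Z^{i\ell},\qquad \tilde X^j\simeq Z^{1j}+\dots+Z^{kj}.
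\]
If moreover all the $X^i$ and $\tilde X^j$ are prime, then $k=\ell$ and, after a permutation, $X^i\simeq\tilde X^i$ for all $i$.
\end{theo}

Requiring primality is thus the natural way to normalize model \eqref{model}. The next theorem shows that this is always possible if countable sums are allowed, and that primality fails in only two ways.

\begin{theo}\label{th2}
Let $X$ be a nonconstant source.
\begin{enumerate}[(i)]
\item Up to translation, $X$ has the law of a sum of at most countably many independent prime sources. The sum converges in $L^2$ at each time, and is finite under H1.
\item If $X$ is not prime, then either $X\simeq Z^1+\dots+Z^n$ for $n\geq2$ independent copies of a source, or there is a Borel map $u$ such that $(u(X_t))_t$ and $(X_t-u(X_t))_t$ are independent nonconstant sources.
\end{enumerate}
\end{theo}

\begin{cor}[case $d=1$]\label{cor}
Consider the chains satisfying H2 whose support is a nondegenerate interval and for which $x\mapsto K(x,\cdot)$ is Lipschitz in total variation. All of them are prime. Hence the law of a sum of such chains and of a noise satisfying H3 determines the number of chains and, up to permutation and translation, their kernels and the law of the noise.
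\end{cor}

\bigskip\noindent\emph{Comments on the assumptions.}
\begin{enumerate}[i)]
\item Assumption H1 does not involve reversibility. It holds for every irreducible continuous-time chain on a finite set sampled on a regular grid. If the differences $x-x'$ of distinct states are all distinct, as for two states, the chain is prime, because every sum of two nonconstant sources has a repeated difference.

\item Assumption H2 holds for a reversible chain on a compact set with injective $K$ and a transition density bounded above and below. Corollary~\ref{cor} covers regularly sampled elliptic diffusions with smooth coefficients reflected in an interval. It also covers the cosine of a Gaussian random walk, which is the example simulated in \cite{GLL20}.

\item Assumption H3 allows every i.i.d.\ noise, every stationary finitely dependent noise and every stationary martingale difference.

\item For one chain, \cite{GLL20} requires less than the injectivity of $K$. For two chains, injectivity cannot be dropped. Let $(\xi^D_t)$ be i.i.d.\ uniform on one of the four sets $D$ in \eqref{dice}, and put $X^D_t=\xi^D_t+12\,\xi^D_{t+1}$. These chains satisfy H1 except for invertibility. They satisfy the dependency condition of \cite{GLL20}, since $\E e^{z\xi^D_0}=0$ implies $\E e^{12z\xi^D_0}=1$. By \eqref{dice},
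\[
X^{\{0,1\}}+X^{\{0,2,4\}}\simeq X^{\{0,1,2\}}+X^{\{0,3\}}.
\]
No nonzero difference of states of $X^{\{0,3\}}$ is a difference of states of a chain on the left, so there is no common refinement.

\item The same construction with $X^D_t=\sum_{s\in\Z}12^{-c(s)}\xi^D_{t+s}$, for a bijection $c:\Z\to\mathbb N$, gives a counterexample with bounded chains and unitary $K$. Theorem~\ref{th1} also fails for Gaussian tails. If $G,G'$ are independent copies of a centred Gaussian autoregression of order one, the law of $Ge_1+G'e_2$ is the same for all orthonormal bases $(e_1,e_2)$ of $\R^2$.
\end{enumerate}

\bigskip\noindent\emph{Outline of the proofs.}
The noise is removed by working with characteristic functions near the origin, as in \cite{GR,GLL20}. The sources are then separated in three steps.
\begin{enumerate}[i)]
\item Consider the Lie algebra generated by the multiplications by the state and their time translates. The map $A\mapsto\int A\one\,d\mu$ is a linear form on it, and these forms add when independent sources are added.
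\item This algebra contains an increasing union of finite-dimensional semisimple algebras for which the form of each source is a dominant integral weight. Under H2, the compactness of $K$ provides a root decomposition, and the boundedness of the state forces every root to generate a copy of $\mathfrak{sl}_2$. That integrable roots lead to locally finite algebras is an idea of Neeb \cite{Neeb}; we prove directly the case that we need.
\item A dominant weight is a sum of fundamental weights in a unique way. It remains to show that the pieces are genuine Markov chains, with nonnegative kernels. This follows from unique factorization in the ring of regular functions on a semisimple group, which here plays the role of Hadamard's theorem in \cite{GLL20}.
\end{enumerate}

\section{Consistent Estimation}\label{sec:est}

In this section the noise is i.i.d. A parameter $\theta$ is an unordered finite family of laws of centred prime sources. Parameters converge if they eventually have the same number of members and, after relabelling, these converge weakly. Let $\Phi^m_\theta$ be the characteristic function of $m$ consecutive values of the sum of the members of $\theta$, and put
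\[
\hat\Phi^m_n(u_1,\dots,u_m)=\frac1n\sum_{t=1}^{n-m+1}\exp\Big(i\sum_{r=1}^m u_r^TY_{t+r-1}\Big).
\]
We extend the least squares criterion of \cite{GR,GLL20} to blocks of all lengths. With $w_m$ the uniform law on $[-1,1]^{md}$, define
\[
M_n(\theta)=\sum_{m\geq2}2^{-m}\int\Big|\hat\Phi_n^m(u)\prod_{r=1}^m\Phi^1_\theta(u_r)-\Phi^m_\theta(u)\prod_{r=1}^m\hat\Phi^1_n(u_r)\Big|^2w_m(du).
\]
Let $\Theta_1\subset\Theta_2\subset\cdots$ be compact sets of parameters. Let $\hat N$ be the first $N$ such that $\min_{\Theta_N}M_n\leq n^{-1/2}$, or $1$ if there is none, and let $\hat\theta_n$ minimize $M_n$ over $\Theta_{\hat N}$.

\begin{theo}\label{th3}
If the true parameter $\theta^\star$ belongs to $\bigcup_N\Theta_N$, then $\hat\theta_n\to\theta^\star$ in probability. In particular, the estimated number of sources is correct with probability tending to one. Under H1, the sets $\Theta_N$ can be chosen so as to exhaust all parameters.
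\end{theo}

Under H1, a single estimator is therefore consistent for all models \eqref{model} with prime sources, with no bound on the number of chains or of states and no information on the noise.

\section{Discussion}\label{sec:disc}

Within either class of sources, the only ambiguities in model \eqref{model} are translations and regroupings. We have not treated nonnormal operators on infinite state spaces, unbounded sources, or sums that mix the two classes. The Gaussian example shows that some tail condition is necessary, and it would be interesting to know whether the condition of \cite{GLL20} is enough. The proofs use blocks of unbounded length and give no rate of convergence.

\begin{thebibliography}{99}
\bibitem{AHL} G. Alexandrovich, H. Holzmann and A. Leister. Nonparametric identification and maximum likelihood estimation for hidden Markov models. \emph{Biometrika} 103, 2016.
\bibitem{BM} M. Behr and A. Munk. Identifiability for blind source separation of multiple finite alphabet linear mixtures. \emph{IEEE Trans. Inform. Theory} 63, 2017.
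\bibitem{DM} A. R. Dabrowski and D. McDonald. Statistical analysis of multiple ion channel data. \emph{Ann. Statist.} 20, 1992.
\bibitem{GCR} \'E. Gassiat, A. Cleynen and S. Robin. Inference in finite state space non parametric hidden Markov models and applications. \emph{Stat. Comput.} 26, 2016.
\bibitem{GLL20} \'E. Gassiat, S. Le Corff and L. Leh\'ericy. Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem{GLL22} \'E. Gassiat, S. Le Corff and L. Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50, 2022.
\bibitem{GR} \'E. Gassiat and J. Rousseau. Nonparametric finite translation hidden Markov models and extensions. \emph{Bernoulli} 22, 2016.
\bibitem{GJ} Z. Ghahramani and M. I. Jordan. Factorial hidden Markov models. \emph{Machine Learning} 29, 1997.
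\bibitem{SNICA} H. H\"alv\"a, S. Le Corff, L. Leh\'ericy, J. So, Y. Zhu, \'E. Gassiat and A. Hyv\"arinen. Disentangling identifiable features from noisy data with structured nonlinear ICA. \emph{NeurIPS}, 2021.
\bibitem{Heg} G. C. Hegerfeldt. Prime field decompositions and infinitely divisible states on Borchers' tensor algebra. \emph{Comm. Math. Phys.} 45, 1975.
\bibitem{Knapp} A. W. Knapp. \emph{Lie Groups Beyond an Introduction}, 2nd edition. Birkh\"auser, 2002.
\bibitem{KJ} J. Z. Kolter and T. Jaakkola. Approximate inference in additive factorial HMMs with application to energy disaggregation. \emph{AISTATS}, 2012.
\bibitem{LO} Yu. V. Linnik and I. V. Ostrovskii. \emph{Decomposition of Random Variables and Vectors}. AMS, 1977.
\bibitem{Neeb} K.-H. Neeb. Integrable roots in split graded Lie algebras. \emph{J. Algebra} 225, 2000.
\bibitem{Popov} V. L. Popov. Picard groups of homogeneous spaces of linear algebraic groups and one-dimensional homogeneous vector bundles. \emph{Math. USSR Izv.} 8, 1974.
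\bibitem{RL} R. Requadt and H. Li. Inferring cooperativity from pooled measurements. arXiv:2607.03088, 2026.
\bibitem{Roweis} S. Roweis. One microphone source separation. \emph{NIPS}, 2000.
\bibitem{STSS} Y. C. S\"ubakan, J. Traa, P. Smaragdis and N. Stein. A dictionary learning approach for factorial Gaussian models. arXiv:1508.04486, 2015.
\bibitem{VND} L. J. Vanegas, B. Eltzner, D. Rudolf, M. Dura, S. E. Lehnart and A. Munk. Analyzing cross-talk between superimposed signals: vector norm dependent hidden Markov models and applications to ion channels. \emph{Ann. Appl. Stat.} 18, 2024.
\bibitem{Wie} H. Wielandt. \"Uber die Unbeschr\"anktheit der Operatoren der Quantenmechanik. \emph{Math. Ann.} 121, 1949.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{th1}, Theorem~\ref{th2} and Corollary~\ref{cor}}

We use the standard theory of finite-dimensional complex semisimple Lie algebras and of their highest weight modules \cite{Knapp}, and the following two facts.
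\begin{itemize}
\item[(F1)] If $G$ is a connected, simply connected, complex semisimple group, its ring of regular functions $\C[G]$ is a unique factorization domain whose units are the nonzero constants \cite{Popov}.
\item[(F2)] A commutator of bounded operators is never a nonzero multiple of the identity \cite{Wie}.
\end{itemize}
Means and translations can be moved into the noise, so the given sources are taken centred.

\subsection{Removing the noise}

Let $S=X^1+\dots+X^k$. On $\bigotimes_iL^2(\mu_i)$, let $\mathbf K=\bigotimes_iK_i$ and let $\mathbf x^p$ be the multiplication by the $p$-th coordinate of the sum of the states. Consider the numbers
\begin{equation}\label{words}
\big\langle\one,\mathbf x^{p_1}\chi_1(\mathbf K)\,\mathbf x^{p_2}\cdots\chi_{n-1}(\mathbf K)\,\mathbf x^{p_n}\one\big\rangle ,
\end{equation}
where each $\chi_r$ is a power $z^m$, $m\in\Z$, under H1, and a bounded function on the punctured closed unit disc under H2.

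\begin{lem}\label{noise}
Let $S$ and $\tilde S$ be finite sums of centred sources.
\begin{enumerate}[(a)]
\item Assume that, for some $q$, the joint cumulants of $(S^{p_1}_{t_1},\dots,S^{p_n}_{t_n})$ and of $(\tilde S^{p_1}_{t_1},\dots,\tilde S^{p_n}_{t_n})$ agree whenever $n\geq2$ and $t_{r+1}-t_r\geq q$ for all $r$. Then the numbers \eqref{words} agree, and $S$ and $\tilde S$ have the same law.
\item This assumption holds if $S+\eps$ and $\tilde S+\tilde\eps$ have the same law and both noises satisfy H3. In that case $\eps$ and $\tilde\eps$ have the same law.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The corresponding moments agree. They are the numbers \eqref{words} with $\chi_r(z)=z^{m_r}$ and $m_r\geq q$. We free the functions $\chi_r$ one at a time. Under H1, the difference of the two sides satisfies a linear recurrence in $m_r$ with nonzero roots, so it vanishes for all $m_r\in\Z$.

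Under H2, $\mathbf K$ is compact, normal and injective. The difference is then $\sum_ac_a\chi_r(a)$, where $\sum|c_a|<\infty$ and the points $a\neq0$ accumulate only at $0$. If $a_0$ had maximal modulus among the $a$ with $c_a\neq0$, the Ces\`aro means in $m$ of $\sum_ac_a(a/a_0)^m$ would tend to $c_{a_0}\neq0$. So all $c_a$ vanish.

Taking all $m_r\geq0$ gives all joint moments, and these determine the law of a bounded process.

(b) Choose $q$ valid for both noises. Let $\psi_Y$, $\psi_S$ be the logarithms near $0$ of the characteristic functions of $Y=S+\eps$ and of $S$ at times $t_1,\dots,t_n$. In
\[
\psi_Y(u_1,\dots,u_n)-\psi_Y(0,\dots,0,u_n),
\]
the contribution of the noise does not depend on $u_n$ under H3(a), and has zero gradient in $u_n$ at $u_n=0$ under H3(b). In both cases the gradient of this difference at $u_n=0$ exists and equals $\nabla_{u_n}\psi_S(u_1,\dots,u_{n-1},0)$. Differentiating in the other variables gives the cumulants. Finally, the characteristic functions of $S$ are analytic, hence nonzero on dense sets, so those of the two noises agree.
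\end{proof}

\subsection{The Lie algebra of a signal}

Fix $S=X^1+\dots+X^k$. A \emph{decomposition} is a finite list of centred sources whose sum has the law of $S$. Under H2, let $I$ be the set of all laws of sources that occur in a decomposition. Under H1, let $I$ be the set of those that occur in finitely many prescribed decompositions, including $(X^1,\dots,X^k)$.

For $i\in I$, let $H_i=L^2(\mu_i)$, let $K_i$ be the transition operator, and let $x_i^p$ be the multiplication by the $p$-th coordinate. Let $K$ and $x^p$ be the direct sums of these operators on $\bigoplus_{i\in I}H_i$. The operator $x^p$ is bounded by the diameter of the support of $S_0$. We often omit $p$.
\begin{itemize}
\item Under H1, put $\sigma(A)=KAK^{-1}$. Let $\g$ be the complex Lie algebra generated by the $\sigma^m(x^p)$, $m\in\Z$.
\item Under H2, write $K=Ue^L$, where $U$ is unitary and commutes with $L\leq0$. On each $H_i$, $L$ has discrete spectrum with finite multiplicities and kernel $\C\one$. Put $\sigma(A)=UAU^{-1}$. Let $\g$ be the weak-$*$ closure of the complex Lie algebra generated by the $\sigma^m(e^{isL}x^pe^{-isL})$, $m\in\Z$, $s\in\R$. As multiplication is separately weak-$*$ continuous, $\g$ is a Lie algebra of bounded operators. It is stable under adjoints, $\sigma$ and conjugation by $e^{isL}$.
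\end{itemize}
Every $A\in\g$ is block diagonal, with blocks $A_i$. Put $\lambda_i(A)=\langle\one,A_i\one\rangle$, and let $\Lambda$ be the sum of these forms over $X^1,\dots,X^k$. For every decomposition $\mathcal D$ under consideration,
\begin{equation}\label{add}
\sum_{i\in\mathcal D}\lambda_i=\Lambda\quad\text{on }\g .
\end{equation}
Indeed, let $A$ be an iterated bracket of generators. The same bracket, formed with $\mathbf K$ and $\mathbf x$ on $\bigotimes_{i\in\mathcal D}H_i$, is the sum of the $A_i$ acting on their own factors. Thus $\sum_{i\in\mathcal D}\lambda_i(A)$ is a fixed linear combination of the numbers \eqref{words}, and Lemma~\ref{noise} applies. The identity extends by linearity and weak-$*$ continuity.

Below, $h_\gamma$ is the coroot of $\gamma$ and $\mathcal U$ denotes enveloping algebras.

\begin{prop}\label{structure}
There are finite-dimensional semisimple subalgebras $\s_1\subset\s_2\subset\cdots$ of $\g$, with union $\s$, with nested Cartan subalgebras $\h_C$ and nested systems of positive roots, such that the following holds.
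\begin{enumerate}[(a)]
\item $\sigma(\s_C)=\s_C$ for all $C$.
\item In each $H_i$, the vector $\one$ is a highest weight vector of weight $\lambda_i$, the spaces $\mathcal U(\s_C)\one$ are finite-dimensional, and their union is dense.
\item Let $\Pi_C$ be the set of simple roots $\gamma$ of $\s_C$ with $\Lambda(h_\gamma)>0$. If $C\leq C'$, then $\Pi_C\subset\Pi_{C'}$. For $\gamma\in\Pi_{C'}$, the fundamental weight $\omega_\gamma$ of $\s_{C'}$ restricts on $\h_C$ to the fundamental weight of $\gamma$ if $\gamma\in\Pi_C$, and to $0$ otherwise.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{structure} under H1}

Let $W\neq0$ be a $\g$-submodule of $H_i$. Being stable under $x$, it is the space of all functions supported in some set of states. The same is true of the submodule $K_i^mW$. For large $m$, the latter contains a positive function, so it equals $H_i$. Hence $W=H_i$, and each $H_i$ is irreducible.

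It follows that $\g$ is reductive. Its centre acts by scalars on each $H_i$, and each $H_i$ is irreducible under the semisimple algebra $\s=[\g,\g]$. Take $\s_C=\s$ for all $C$, so that (a) and (c) are clear.

Let $L$ act as $\log|a|$ on the generalized eigenspace of $K$ for the eigenvalue $a$. Then $\ad L$ acts as $\log|b|$ on the generalized eigenspace of $\sigma$ for the eigenvalue $b$. It is therefore a polynomial in $\sigma$ and preserves $\s$. So $\ad L=\ad l$ on $\s$ for some $l\in\s$, which is semisimple with real adjoint eigenvalues. By Schur's lemma, $L-l$ is scalar on each $H_i$.

Choose a Cartan subalgebra containing $l$, and positive roots with $\alpha(l)\geq0$. The highest weight vector of $H_i$ then lies in the top eigenspace of $L$, which is $\C\one$ by the Perron--Frobenius theorem. This proves (b).

\subsection{Proof of Proposition~\ref{structure} under H2}

\emph{Step 1: root decomposition.} Let $\tor$ be maximal among the commuting real spaces of self-adjoint elements of $\g$ that commute with all $e^{isL}$. Each $H_i$ has an orthonormal basis of joint eigenvectors of $L$ and $\tor$. Hence the strong closure $T$ of $\{e^{i(sL+h)}:s\in\R,\,h\in\tor\}$ is a compact abelian group. It normalizes $\g$.

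For a real linear form $\alpha$ on the formal direct sum $\R L\oplus\tor$, let $\g_\alpha$ be the set of elements of $\g$ that shift joint eigenvalues by $\alpha$. Then $[\g_\alpha,\g_\beta]\subset\g_{\alpha+\beta}$ and $\g_\alpha^*=\g_{-\alpha}$, and $\g_0=\tor+i\tor$ by maximality. A \emph{root} is a form $\alpha\neq0$ with $\g_\alpha\neq0$.

Let $(p_\iota)$ be an approximate identity on $T$ made of nonnegative trigonometric polynomials. For $A\in\g$, put $A^\iota=\int_Tp_\iota(\tau)\,\tau A\tau^{-1}d\tau$. Then
\begin{equation}\label{fejer}
A^\iota\in\textstyle\bigoplus_\alpha\g_\alpha\ \text{(algebraic sum)},\qquad\|A^\iota\|\leq\|A\|,\qquad A^\iota\to A\ \text{weak-}*,
\end{equation}
and $A^\iota$ is self-adjoint if $A$ is.

\medskip\noindent\emph{Step 2: every root generates a copy of $\mathfrak{sl}_2$.} Let $0\neq E\in\g_\alpha$ with $\alpha\neq0$, and put $h=[E,E^*]\in\tor$. We claim that $\alpha(h)>0$. Replacing $E$ by $E^*$ leaves $\alpha(h)$ unchanged, so assume $\alpha(L)\geq0$.

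Take a joint eigenvector $w$ in some $H_i$ with $Ew\neq0$. Since $L\leq0$ has finite multiplicities on $H_i$, there is a last nonzero vector $v$ among the $E^nw$. Then $Ev=0$, $E^*v\neq0$, and $hv=cv$ with $c=\|E^*v\|^2/\|v\|^2>0$. The commutation relations give
\[
\|(E^*)^{n+1}v\|^2=(n+1)\big(c-n\alpha(h)/2\big)\,\|(E^*)^nv\|^2 .
\]
If $\alpha(h)\leq0$, this contradicts the boundedness of $E$. The claim follows.

We can thus choose $E_\alpha\in\g_\alpha$ and $E_{-\alpha}=E_\alpha^*$ so that $h_\alpha=[E_\alpha,E_{-\alpha}]$ satisfies $\alpha(h_\alpha)=2$. As $E_\alpha$ shifts the spectrum of the bounded operator $h_\alpha$ by $2$, it is nilpotent. Therefore $\bigoplus_\beta\g_\beta$ is a sum of finite-dimensional modules over this copy of $\mathfrak{sl}_2$. This has three consequences:
\begin{itemize}
\item $\g_\alpha=[E_\alpha,\g_0]=\C E_\alpha$;
\item $\beta(h_\alpha)\in\Z$ for every root $\beta$;
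\item $[E_{-\alpha},E_\beta]\neq0$ whenever $\beta(h_\alpha)>0$.
\end{itemize}

\noindent\emph{Step 3: local finiteness.} For a finite set $F$ of roots, let $\s_F$ be generated by the $E_{\pm\alpha}$, $\alpha\in F$. It is graded and stable under adjoints. Every bracket of generators is a combination of brackets $[E_{\pm\alpha},B]$ with $\alpha\in F$. Since root spaces are lines, $\s_F\cap\g_0$ is the span $\h_F$ of the $h_\alpha$, $\alpha\in F$. In particular $h_\beta\in\h_F$ for every root $\beta$ of $\s_F$.

Suppose that two distinct roots $\beta,\beta'$ of $\s_F$ agree on $\h_F$. Then $\beta'(h_\beta)=2$, so $\delta=\beta'-\beta$ is a root of $\s_F$. But $\delta(h_\delta)=0$, which is impossible. A root of $\s_F$ is thus determined by the integers $\beta(h_\alpha)$, $\alpha\in F$, and these are bounded by $2\|h_\alpha\|$. Hence $\s_F$ is finite-dimensional.

By the Poincar\'e--Birkhoff--Witt theorem and nilpotency, each joint eigenvector generates a finite-dimensional $\s_F$-module. So $\s_F$ has a faithful finite-dimensional representation compatible with adjoints, and is reductive. Being generated by copies of $\mathfrak{sl}_2$, it is semisimple. Its skew-adjoint elements form a compact real form, and $\h_F$ is a Cartan subalgebra. In particular, $[E_\alpha,E_\beta]\neq0$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots.

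\medskip\noindent\emph{Step 4: the algebras $\s_C$.} Order the linear forms lexicographically, starting with the value at $L$. This gives a system of positive roots in each $\s_F$.

If $\alpha(L)\geq0$, then in each $H_i$ the vector $E_\alpha\one$ lies in $\C\one$, so it vanishes by nilpotency. Thus $\one$ is a highest weight vector and
\[
\lambda_i(h_\alpha)=\|(E_{-\alpha})_i\one\|^2\qquad(\alpha>0).
\]
Call a root $\alpha$ \emph{active} if $\Lambda(h_\alpha)>0$ and \emph{inert} if $\Lambda(h_\alpha)=0$. Roots with $\alpha(L)=0$ are inert, and active roots have $\alpha(L)>0$. By \eqref{add}, inert root vectors annihilate $\one$ in every $H_i$. In any $\s_F$, the sign of $\Lambda(h_\alpha)$ is that of a linear function of $\alpha$. Hence:
\begin{itemize}
\item[$(*)$] a root which is the sum of an active and an inert root is active; and if an active root is a sum of two positive roots, one of them is active.
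\end{itemize}
For an active $\alpha$, the vector $E_{-\alpha}\one$ is nonzero in one of the spaces of $X^1,\dots,X^k$, and has $L$-eigenvalue $-\alpha(L)$. Distinct roots give orthogonal vectors. So the set $F_C$ of active roots with $\alpha(L)\leq C$ is finite. Define $\s_C=\s_{F_C}$.

The closure in $H_i$ of $\bigcup_F\mathcal U(\s_F)\one$ is stable under $\tor$ and all root vectors. By \eqref{fejer} it is stable under $x$, so it contains the polynomials and equals $H_i$.

By $(*)$, the $E_{\pm\alpha}$, with $\alpha$ an active root of $\s_F$, generate an ideal of $\s_F$. The complementary ideal has only inert roots, so it annihilates $\one$, and hence $\mathcal U(\s_F)\one$. A root vector $E_\beta\notin\s$ would lie in this complementary ideal for all $F\ni\beta$, and would vanish by density. Thus $\s$ contains all root vectors, and (b) is proved.

Let $\Pi$ be the set of active roots that are not sums of two positive roots. We claim that $\Pi_C=\Pi\cap F_C$. The inclusion $\supset$ is clear. Conversely, let $\gamma\in\Pi_C$. Each simple root of $\s_C$ occurs in the expansion of some element of $F_C$, so $\gamma(L)\leq C$. Suppose that $\gamma=\alpha+\beta$ with $\alpha,\beta>0$. By $(*)$ we may assume $\alpha\in F_C$. Then $E_\beta$ is a multiple of $[E_\gamma,E_{-\alpha}]\in\s_C$, and $\gamma$ is not simple in $\s_C$. This proves the claim.

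For $\gamma\in\Pi_{C'}$, both $\omega_\gamma$ and $\Lambda-\omega_\gamma$ are dominant for $\s_{C'}$. So $\omega_\gamma$ vanishes on inert coroots. The simple roots of $\s_C$ are inert or belong to $\Pi_C\subset\Pi_{C'}$, and (c) follows.

\medskip\noindent\emph{Step 5: invariance under $\sigma$.} Let $\g(e)$ be the set of elements of $\g$ that shift the eigenvalues of $L$ by $e$. It is stable under $\sigma$. For $e>0$, let $\mathfrak n(e)\subset\g(-e)$ be the span of the $E_{-\alpha}$ with $\alpha$ active and $\alpha(L)=e$. This space is finite-dimensional, and it is normalized by $\g(0)$, by $(*)$ and \eqref{fejer}. None of its nonzero elements annihilates $\one$ in every $H_i$.

The space $\sigma(\mathfrak n(e))\subset\g(-e)$ has the same three properties. It is then $T$-stable, hence spanned by root vectors, and these cannot be inert. So $\sigma(\mathfrak n(e))=\mathfrak n(e)$. Taking adjoints and brackets gives (a).

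\subsection{The operators attached to a weight}

We now treat both assumptions together. Put $\Pi=\bigcup_C\Pi_C$. A \emph{weight} is a formal sum $\nu=\sum_{\gamma\in\Pi}\nu_\gamma\omega_\gamma$ with nonnegative integer coefficients, and weights are compared coefficientwise. By Proposition~\ref{structure}(c), $\nu$ defines compatible dominant integral weights of the $\s_C$. By (b) and \eqref{add}, each $\lambda_i$ is a weight and $\lambda_i\leq\Lambda$.

Let $V_C(\nu)$ be the irreducible $\s_C$-module of highest weight $\nu$, with highest weight vector $\Omega$. These modules are nested. Let $(V(\nu),\pi_\nu)$ be their union. Under H1, put $H_\nu=V(\nu)$. Under H2, let $H_\nu$ be the completion of $V(\nu)$ for the unique inner product such that $\|\Omega\|=1$ and $\pi_\nu(A)^*=\pi_\nu(A^*)$. Thus $H_{\lambda_i}=H_i$, with $\Omega=\one$.

If $\nu=\nu_1+\dots+\nu_n$, there is a unique embedding of modules
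\[
J:V(\nu)\to V(\nu_1)\otimes\dots\otimes V(\nu_n),\qquad J\Omega=\Omega\otimes\dots\otimes\Omega .
\]
It is isometric under H2. The same letter is used for all these maps, which are compatible with further splitting.

\medskip\noindent\emph{Action of $\sigma$.} Let $\mathfrak p_C$ be the set of $A\in\s_C$ that preserve the line $\C\one$ in every $H_i$. It is the standard parabolic subalgebra whose Levi factor has the simple roots outside $\Pi_C$, and it is $\sigma$-stable. The irreducible $\s_C$-modules with a $\mathfrak p_C$-stable line are exactly the $V_C(\nu)$. Viewing $\nu$ as the character of $\mathfrak p_C$ on this line, put $\sigma\nu=\nu\circ\sigma^{-1}$.

This is an additive bijection of the set of weights, compatible with restriction to each $\s_C$. It therefore permutes the $\omega_\gamma$ and preserves each $\Pi_C$, so that its orbits in $\Pi$ are finite. It fixes each $\lambda_i$. There is a unique linear bijection $U_\nu:V(\nu)\to V(\sigma\nu)$ with
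\[
U_\nu\Omega=\Omega,\qquad U_\nu\pi_\nu(A)=\pi_{\sigma\nu}(\sigma(A))U_\nu\quad(A\in\s).
\]
Under H2 it extends to a unitary operator.

\medskip\noindent\emph{The operators $K_\nu$ and $x_\nu$ under H1.} Put $K_\nu=U_\nu$ and $x_\nu=\pi_\nu(x_\s)$, where $x_\s$ is the component of $x$ in $\s$. On each $H_i$, $x_\s$ is the traceless part of $x_i$. The coordinates of $x_\s$ thus commute and are diagonalizable with real eigenvalues in a faithful representation of $\s$. The same then holds in every finite-dimensional representation.

\medskip\noindent\emph{The operators $K_\nu$ and $x_\nu$ under H2.} Let $A$ be either $L$ or a self-adjoint element of $\g_0+\s$. For large $C$, $\ad A$ is a derivation of $\s_C$, so it equals $\ad A_C$ for a unique self-adjoint $A_C\in\s_C$. On $V_C(\nu)$, put
\[
A^\nu=\pi_\nu(A_C)-\langle\Omega,\pi_\nu(A_C)\Omega\rangle .
\]
For large $C<C'$, the difference $A_{C'}-A_C$ lies in $\h_{C'}$ and commutes with $\s_C$, so it is scalar on $V_C(\nu)$. Hence $A^\nu$ is well defined on $V(\nu)$. In the same way, $A^{\lambda_i}=A_i-\lambda_i(A)$. Moreover, $J$ intertwines $A^\nu$ with the sum of the $A^{\nu_r}$.

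The space $V(\nu)$ is spanned by the vectors $E_{-\alpha_1}\cdots E_{-\alpha_n}\Omega$ with all $\alpha_r$ active, on which $L^\nu$ acts as $-\sum_r\alpha_r(L)$. Since the sets $F_C$ are finite, $L^\nu\leq0$ has discrete spectrum, finite multiplicities and kernel $\C\Omega$. Put $K_\nu=U_\nu e^{L^\nu}$. It is a compact injective contraction. If $\sigma\nu=\nu$, it is normal and has norm less than $1$ on $\Omega^\perp$.

Now let $A\in\g_0+\s$ be self-adjoint. The element $A_C$ is conjugate under the compact group to a dominant element $A_C^+$ of $\h_C$, and its largest eigenvalue on $V_C(\nu)$ is $\nu(A_C^+)$. Thus the largest eigenvalue of $A^\nu$ on $V_C(\nu)$ is additive in $\nu$. It is also nonnegative, because $\langle\Omega,A^\nu\Omega\rangle=0$. For $\nu\leq\Lambda$, it is therefore at most its value at $\Lambda$, which is a sum of $k$ terms each at most $2\|A\|$. Applying this to $\pm A$ gives
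\[
\|A^\nu\|\leq2k\|A\|\qquad(\nu\leq\Lambda).
\]
Let $x_\nu$ be the weak-$*$ limit of the operators $(x^\iota)^\nu$, with $x^\iota$ as in \eqref{fejer}, along one ultrafilter chosen for all $\nu$. It is bounded and self-adjoint, and $\langle\Omega,x_\nu\Omega\rangle=0$.

\medskip
Under either assumption, $K_{\lambda_i}=K_i$, and $x_{\lambda_i}=x_i$ up to an additive constant. Also $K_\nu\Omega=\Omega$, and for $\nu=\sum_r\nu_r\leq\Lambda$,
\begin{equation}\label{inter}
JK_\nu=(K_{\nu_1}\otimes\dots\otimes K_{\nu_n})J,\qquad Jx_\nu=(x_{\nu_1}+\dots+x_{\nu_n})J,
\end{equation}
where each $x_{\nu_r}$ acts on its own factor.

\subsection{Weights are Markov chains}

Let $G_C$ be the simply connected group with Lie algebra $\s_C$. Note that $J(g\Omega)=g\Omega\otimes\dots\otimes g\Omega$ for $g\in G_C$.

\begin{lem}\label{func}
Let $\nu\leq\lambda_i$ for some $i\in I$. There are a compactly supported probability $m_\nu$ on $\R^d$ and an identification $H_\nu=L^2(m_\nu)$ under which $\Omega=\one$ and $x_\nu$ is the multiplication by the state. If $\nu=\sum_r\nu_r$, then
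\[
(Jf)(y_1,\dots,y_n)=f(y_1+\dots+y_n),
\]
and $m_\nu$ has the same null sets as $m_{\nu_1}*\dots*m_{\nu_n}$. Under H2 these two measures are equal.
\end{lem}

\begin{proof}
Put $\nu'=\lambda_i-\nu$ and consider $J:H_i\to H_\nu\otimes H_{\nu'}$.

We first check that the coordinates of $x_\nu$ commute under H2. Let $B=[x_\nu^p,x_\nu^{p'}]$ and $B'=[x_{\nu'}^p,x_{\nu'}^{p'}]$. By \eqref{inter}, $B\otimes1+1\otimes B'$ annihilates $g\Omega\otimes g\Omega$. So $g\Omega$ is an eigenvector of the skew-adjoint operator $B$. For $g$ near the identity of $G_C$, these vectors are not orthogonal to $\Omega$, so they share its eigenvalue, and they span $V_C(\nu)$. Thus $B$ is scalar, and $B=0$ by (F2).

Next let $W$ be the closure of the polynomials in $x_\nu$ applied to $\Omega$. Polynomials are dense in $H_i$, so $JH_i\subset W\otimes H_{\nu'}$ by \eqref{inter}. Hence $g\Omega\in W$ for all $g$, and $W=H_\nu$.

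The vector $\Omega$ is therefore cyclic. Under H2, let $m_\nu$ be its joint spectral measure. Under H1, let $m_\nu$ be uniform on the joint spectrum of $x_\nu$. By \eqref{inter}, the formula for $J$ holds for polynomials. The remaining claims follow because $J$ is isometric under H2 and injective under H1.
\end{proof}

The next lemma is the key to positivity.

\begin{lem}\label{key}
Let $i\in I$ and $\gamma\in\Pi$ with $n=\lambda_i(h_\gamma)\geq1$, and put $\nu'=\lambda_i-n\omega_\gamma$. Let $(y_1,\dots,y_n,y')$ have law $m_{\omega_\gamma}^{\otimes n}\otimes m_{\nu'}$, and let $x=y_1+\dots+y_n+y'$. Every symmetric Borel function of $(y_1,\dots,y_n)$ is almost surely a function of $x$.
\end{lem}

\begin{proof}
Each $V(\nu)$ has countable dimension. Fix Borel versions of the elements of a basis, with $\Omega=1$, so that evaluation at a point $y$ is a linear form on $V(\nu)$. By density, these forms separate the points of a set of full measure.

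For $C$ such that $\gamma\in\Pi_C$, define $f^\nu_y\in\C[G_C]$ by $f^\nu_y(g)=(g\Omega)(y)$. By Lemma~\ref{func}, on a Borel set of full measure and for all such $C$,
\begin{equation}\label{fact}
f^{\lambda_i}_x=f^{\omega_\gamma}_{y_1}\cdots f^{\omega_\gamma}_{y_n}\,f^{\nu'}_{y'} .
\end{equation}
The function $f^\nu_y$ equals $1$ at the identity, and is an eigenfunction of weight $\nu$ for right translation by the Borel subgroup. This subgroup is connected, so by (F1) the irreducible factors of $f^\nu_y$ are also eigenfunctions. They are highest weight vectors of the right regular representation, hence have dominant weights. These weights add up to $\nu$, and they are nonzero because an eigenfunction of weight zero is constant.

Consequently each $f^{\omega_\gamma}_{y_r}$ is irreducible, and $f^{\nu'}_{y'}$ has no factor of weight $\omega_\gamma$. By \eqref{fact} and (F1), the $f^{\omega_\gamma}_{y_r}$ are exactly the irreducible factors of $f^{\lambda_i}_x$ of weight $\omega_\gamma$, counted with multiplicity and normalized to equal $1$ at the identity.

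Thus $x$ determines the unordered family of evaluations at $y_1,\dots,y_n$ on $V_C(\omega_\gamma)$. This holds for all large $C$ and there are finitely many permutations, so $x$ determines the unordered family $\{y_1,\dots,y_n\}$. The resulting functions of $x$ are measurable for the completed law, since Borel images of Borel sets are analytic.
\end{proof}

\begin{lem}\label{markov}
Let $\nu\leq\lambda_i$ for some $i\in I$, with $\sigma\nu=\nu$. Then $K_\nu$ is the transition operator of a source $Z_\nu$, which is constant only if $\nu=0$. Moreover $Z_{\lambda_i}\simeq X^i$, where $X^i$ has law $i$. If $\nu=\nu_1+\nu_2$ with both terms $\sigma$-invariant, then $Z_\nu\simeq Z_{\nu_1}+Z_{\nu_2}$.
\end{lem}

\begin{proof}
\emph{Fundamental weights.} In the setting of Lemma~\ref{key}, let $f\geq0$ be bounded. Then $\sum_rf(y_r)=F(x)$ for a bounded $F\geq0$. Apply \eqref{inter} to $F$. Since $K_iF\geq0$, we obtain
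\[
\sum_{r=1}^n(K_{\omega_\gamma}f)(\tilde y_r)\geq0
\]
almost surely, where the $\tilde y_r$ are i.i.d.\ with law $m_{\sigma\omega_\gamma}$. If $c$ is in the essential range of $K_{\omega_\gamma}f$, then $nc$ is in that of the sum, so $c\geq0$. Hence $K_{\omega_\gamma}$ preserves nonnegativity.

By \eqref{inter} and Lemma~\ref{func}, so does $K_\nu$ whenever $\nu\leq\lambda_i$ is a finite sum of fundamental weights. Under H1 this covers all cases.

\emph{Infinite sums, under H2.} Write $\nu=\nu_C+\nu^C$, where $\nu_C$ is the part carried by $\Pi_C$. Both parts are $\sigma$-invariant. The weight $\nu^C$ vanishes on $\h_C$, so the nonzero eigenvalues of $L^{\nu^C}$ are less than $-C$. Project
\[
Jx_\nu\Omega=x_{\nu_C}\Omega\otimes\Omega+\Omega\otimes x_{\nu^C}\Omega
\]
onto $\Omega\otimes H_{\nu^C}$. As both terms are centred, this gives
\begin{equation}\label{tail}
\|x_{\nu^C}\Omega\|\leq\big\|\one_{\{L^\nu<-C\}}\,x_\nu\Omega\big\|\underset{C\to\infty}{\longrightarrow}0 .
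\end{equation}
Put $\Phi_\nu(u,v)=\langle\Omega,e^{iu^Tx_\nu}K_\nu e^{iv^Tx_\nu}\Omega\rangle$. Then $\Phi_\nu=\Phi_{\nu_C}\Phi_{\nu^C}$ by \eqref{inter}, and $\Phi_{\nu^C}\to1$ by \eqref{tail}. So $\Phi_\nu$ is a continuous limit of characteristic functions. It is the characteristic function of a probability $R$ on $\R^{2d}$, both of whose marginals are $m_\nu$. By density, $\langle f,K_\nu f'\rangle=\int\overline{f(y)}f'(y')\,R(dy,dy')$ for all $f,f'$. Thus $K_\nu$ is the transition operator of a stationary chain with marginal $m_\nu$. This chain satisfies H2 by the construction of $K_\nu$.

\emph{Irreducibility and aperiodicity, under H1.} The matrix $K_\nu$ is stochastic and invertible. Let $B_r$, $r\in\Z/b\Z$, be the cyclic classes of a recurrent class, and let $W_r$ be the space of functions vanishing on $B_r$. Then $K_\nu W_{r+1}\subset W_r$ for all $r$, with equality by injectivity and cyclicity. So $W_0$ is stable under all $K_\nu^mx_\nu K_\nu^{-m}$, which generate $\pi_\nu(\s)$. As $V(\nu)$ is irreducible, $W_0=0$. Hence $B_0$ is the whole state space, and H1 holds.

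Finally, $Z_\nu$ is constant only if $\dim H_\nu=1$, that is, if $\nu=0$. By \eqref{inter} and Lemma~\ref{func}, $Z_{\nu_1}+Z_{\nu_2}$ is a stationary Markov chain with transition operator $K_\nu$. Its marginal is $m_\nu$ under H2, and the unique stationary law under H1. So it has the law of $Z_\nu$.
\end{proof}

For an orbit $o$ of $\sigma$ in $\Pi$, put $\omega_o=\sum_{\gamma\in o}\omega_\gamma$. The $\sigma$-invariant weights are exactly the sums $\sum_on_o\omega_o$, with uniquely determined nonnegative integers $n_o$.

\subsection{Proof of Theorem~\ref{th1}}

The condition is clearly sufficient. Conversely, by Lemma~\ref{noise}, the noises agree and the two centred lists are decompositions of the same $S$. Include both in $I$, and denote their weights by $\lambda_i$ and $\tilde\lambda_j$. By \eqref{add}, $\sum_i\lambda_i=\sum_j\tilde\lambda_j$.

For each orbit $o$, the coefficients of $\omega_o$ thus form two lists of nonnegative integers with the same sum. Choose a nonnegative integer matrix $(n_o^{ij})$ having these lists as row and column sums, and put $\nu^{ij}=\sum_on_o^{ij}\omega_o$. Then $\lambda_i=\sum_j\nu^{ij}$ and $\tilde\lambda_j=\sum_i\nu^{ij}$. By Lemma~\ref{markov}, the sources $Z^{ij}=Z_{\nu^{ij}}$ have the required properties.

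By the same lemma, the weight of a prime source is a single $\omega_o$. If all sources are prime, the two lists of weights therefore coincide up to order. Equal weights give equal laws up to translation.

\subsection{Proof of Theorem~\ref{th2}}

Take $S=X$, and let $\lambda=\sum_on_o\omega_o$ be its weight.

(i) Under H1, the terms of a nontrivial decomposition have fewer states than their sum, and induction applies. Assume H2. By Lemma~\ref{markov} and \eqref{tail}, $X$ has the law of the $L^2$-convergent sum of $n_o$ independent copies of $Z_{\omega_o}$, over all $o$. It remains to prove that $Z_{\omega_o}$ is prime when $n_o\geq1$.

Put $\nu=\omega_o$ and $\nu'=\lambda-\nu$. The laws $z,z'$ of $Z_\nu,Z_{\nu'}$ form a decomposition, so they belong to $I$, and $H_z=H_\nu$, $H_{z'}=H_{\nu'}$. We show that $\lambda_z=\nu$. The map $J:H_\lambda\to H_z\otimes H_{z'}$ intertwines the state operators and the polar factors of the transition operators. Hence
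\[
JA_X=(A_z\otimes1+1\otimes A_{z'})J
\]
for the generators of $\g$, and therefore for all $A\in\g$. For $A\in\s$, the same identity holds with $\pi_\nu(A)$ and $\pi_{\nu'}(A)$. Take $A=E_{-\gamma}$, apply both identities to $\Omega$ and project onto $H_z\otimes\Omega$. This gives $A_z\Omega=\pi_\nu(A)\Omega$. Taking squared norms, $\lambda_z(h_\gamma)=\nu(h_\gamma)$ for all $\gamma\in\Pi$.

Now let $Z_\nu\simeq Z'+Z''$ with centred sources $Z',Z''$. Their laws belong to $I$, and by \eqref{add} their weights add up to $\lambda_z=\omega_o$. Both weights are $\sigma$-invariant, so one of them is zero, and the corresponding source is constant.

(ii) Include in $I$ a decomposition of $X$ into two nonconstant sources. By \eqref{add}, $\sum_on_o\geq2$. If only one orbit $o$ occurs, then $X$ is, up to translation, the sum of $n_o\geq2$ copies of $Z_{\omega_o}$.

Otherwise, choose $o$ with $n_o\geq1$ and put $\nu'=\lambda-n_o\omega_o\neq0$. Then $X\simeq Z_{n_o\omega_o}+Z_{\nu'}$. Lemma~\ref{key}, applied to each $\gamma\in o$, shows that at each time the first term is a fixed Borel function of the sum. This gives the map $u$.

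\subsection{Proof of Corollary~\ref{cor}}

Let $X$ be such a chain, with support $[a,b]$ and weight $\lambda$. Let $\gamma\in\Pi$ with $n=\lambda(h_\gamma)\geq1$, and use the notation of Lemma~\ref{key}.

Take a nonconstant bounded real $f\in H_{\sigma^{-1}\omega_\gamma}$ and put $\varphi=K_{\sigma^{-1}\omega_\gamma}f$. This function is bounded and real by positivity, and nonconstant by injectivity. Let $e_r$ be the $r$-th elementary symmetric function of $\varphi(y_1),\dots,\varphi(y_n)$. Lemma~\ref{key} for $\sigma^{-1}\omega_\gamma$ and \eqref{inter} show that $e_r=KF_r(x)$ for a bounded function $F_r$. So $e_r$ is almost surely a Lipschitz function of $x\in[a,b]$.

By continuity of the roots of a polynomial, $\min_r\varphi(y_r)$ is almost surely a continuous function of $x$. Its essential range is the essential range $R$ of $\varphi$. Hence $R$ is a nondegenerate interval.

If $X$ is not prime, then $\lambda$ is not a fundamental weight, and there are two cases.
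\begin{itemize}
\item Some $\gamma$ has $n\geq2$. The essential range of $(e_1,e_2)$ is then the image of $R^n$, which has interior points in $\R^2$.
\item Two distinct roots $\gamma,\gamma'$ occur in $\lambda$. The associated variables $e_1,e_1'$ are independent, so the essential range of $(e_1,e_1')$ is a nondegenerate rectangle.
\end{itemize}
In both cases this range is the image of $[a,b]$ under a Lipschitz map, and so has zero area. This contradiction shows that $X$ is prime. The second assertion follows from Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th3}}

Let $\Phi^m_Y$ be the characteristic function of $(Y_1,\dots,Y_m)$, and define $M$ as $M_n$ with $\Phi^m_Y$ in place of $\hat\Phi^m_n$. The function $M$ is continuous and $M(\theta^\star)=0$.

Suppose that $M(\theta)=0$. Dividing by the characteristic function of the noise near the origin shows that $\log\Phi^m_\theta(u)-\sum_r\log\Phi^1_\theta(u_r)$ is the same for $\theta$ and $\theta^\star$. The two signals then have the same joint cumulants at distinct times. By Lemma~\ref{noise}(a) and Theorem~\ref{th1}, $\theta=\theta^\star$.

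Under H1 or H2, the covariance of two functions bounded by $1$ of two blocks of $Y$ decreases geometrically with the gap between the blocks. Hence $\E|\hat\Phi^m_n(u)-\Phi^m_Y(u)|^2\leq cm/n$, with $c$ independent of $m$, $n$ and $u$. All the functions involved are bounded by $1$, so the triangle inequality gives $\sup_\theta|\sqrt{M_n(\theta)}-\sqrt{M(\theta)}|\leq\Delta_n$, where
\[
\Delta_n^2=\sum_{m\geq2}2^{-m}\int\Big(|\hat\Phi^m_n-\Phi^m_Y|(u)+\sum_{r=1}^m|\hat\Phi^1_n-\Phi^1_Y|(u_r)\Big)^2w_m(du).
\]
Thus $\E\Delta_n^2=O(1/n)$. Let $\theta^\star\in\Theta_{N^\star}$. On the event $\{\Delta_n\leq n^{-1/4}\}$, whose probability tends to one, we have $\hat N\leq N^\star$ and $M(\hat\theta_n)\leq4n^{-1/2}$. Compactness of $\Theta_{N^\star}$ gives the convergence.

Finally, assume H1. By Lemmas~\ref{func} and~\ref{markov}, a nonconstant source with state space $\mathsf E$ and matrix $K$ is not prime if and only if there are two nonconstant sources, with state spaces $\mathsf E',\mathsf E''$ and matrices $K',K''$, such that
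\[
\mathsf E=\mathsf E'+\mathsf E'',\qquad K(y'+y'',\cdot)=K'(y',\cdot)*K''(y'',\cdot)\quad\text{for all }y'\in\mathsf E',\ y''\in\mathsf E''.
\]
Both have fewer states than $\mathsf E$. By the Tarski--Seidenberg theorem, the states and matrices of centred prime sources with a given number of states form a semialgebraic set. Such a set is a countable union of compact sets. The law of a source depends continuously on its states and matrix, so the whole parameter space is a countable union of compact sets.

\end{document}
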